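# The geometric phase of a particle in a resonant vibrating cavity beyond the two-level approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the resonances of a particle in a vibrating cylindrical or spherical cavity without truncating the Hilbert space. For isolated resonances of any order $N$ we obtain the width and the position in closed form. We prove formulae, with error bounds, for the populations, the energy and the noncyclic geometric phase, including its $\pi$-jumps. For most frequencies inside the resonance, these formulae hold for all time. The widths account for ten of the eleven published numerical values with $N\ge2$, which two-level theory misses by factors of up to 400. We also find resonances at which the $\pi$-jump predicted by two-level theory is absent, however weak the vibration.

## I. Introduction

A Schrödinger particle confined by a periodically moving wall is one of the simplest driven systems with infinitely many levels. It appears as the quantum Fermi accelerator [3] and in models of vibrating bags and billiards [2,4]. Yuen, Fung, Cheng, Chu and Colanero [1] studied its noncyclic geometric phase [5] when the wall frequency is $1/N$ times a level spacing. Keeping two levels and using the rotating-wave approximation (RWA) for $N\le3$, they found Rabi oscillations, a phase per cycle of amplitude $2N\pi$, and sudden $\pi$-jumps, which they conjectured to be universal. Their numerical widths for $N\geq 2$ were often far larger than the analytic ones, a discrepancy they attributed to the discarded levels.

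Wong, Cheng and Chu [6] later showed that the phase changes by $0$ or $\pi$ when a state passes exactly through an orthogonal state. This does not say how close the particle in the cavity comes to such a state. Multiphoton resonances are usually treated by formal Floquet perturbation theory or few-level models [4,7], and the first-order RWA has been justified in infinite dimensions over a Rabi period [8]. Rigorous all-time results concern nonresonant frequencies [9,10]. For the Fermi accelerator with amplitude $\epsilon$, the pure point theorem of Ref. [9] discards a frequency set of measure $O(\epsilon)$, which may contain a whole resonance.

In this article we work inside the resonance and keep all levels. We sum the contributions of the intermediate states in closed form at every order, control the geometric phase, and prove that the Rabi oscillation persists forever at most detunings. The tools are a normal form with Schur norms, as in Ref. [9], and the use of growing level spacings, as in Refs. [10,11].

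## II. Formalism

We set $\hbar$, the mass and the mean radius to one. The wall is at $R(t)=1+\epsilon\sin\omega t$, with period $\tau=2\pi/\omega$. Fix the angular momentum, and put $\nu=|m_z|$ for the cylinder and $\nu=\ell+\frac12$ for the sphere. The reduced radial wavefunction is regular at the origin and obeys

$$
i\partial_t\psi=h\psi,\qquad h=-\tfrac12\partial_r^2+\frac{\nu^2-\frac14}{2r^2},\qquad \psi(R(t),t)=0. \tag{1}
$$

Let $H_0$ be $h$ on the static unit interval, and let $j_m$ be the positive zeros of $J_\nu$. The eigenvalues and eigenfunctions of $H_0$ are

$$
E_m=j_m^2/2,\qquad \phi_m=\sqrt{2r}\,J_\nu(j_mr)/J_\nu'(j_m).
$$

Thus $\phi_m'(1)=\sqrt2j_m$ and $\phi_m''(1)=0$. Since $j_{m+1}-j_m\to\pi$, we have $E_{m+1}-E_m\ge cm$. The energy norm is $\|f\|_1^2=\sum_m j_m^2|\langle\phi_m|f\rangle|^2$.

For a function $f$ regular at the origin, Green's identity reads

$$
\langle\phi_m|(h-E_m)f\rangle=\tfrac12\phi_m'(1)f(1). \tag{2}
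$$

Taking $f=(r\partial_r+\frac12)\phi_l$, for which $(h-E_l)f=2E_l\phi_l$, and using $[h,r^2]=-2(r\partial_r+\frac12)$ gives

$$
\langle\phi_m|r^2|\phi_l\rangle=\frac{2j_mj_l}{(E_m-E_l)^2},\qquad m\ne l. \tag{3}
$$

As in Ref. [1], the wavefunction on the fixed domain is $\phi(y,t)=R^{1/2}\psi(Ry,t)$. The standard substitution $\phi=e^{iR\dot Ry^2/2}u$ [3] turns Eq. (1) into

$$
i\partial_tu=\left(R^{-2}H_0+\tfrac12R\ddot R\,y^2\right)u. \tag{4}
$$

The energy and the geometric phase of Ref. [1] are

$$
E(t)=\langle\phi|i\partial_t\phi\rangle=R^{-2}\langle u|H_0|u\rangle-\tfrac12\dot R^2\langle u|y^2|u\rangle, \tag{5}
$$

$$
\beta(t_1,t_2)=\arg\langle\phi(t_1)|\phi(t_2)\rangle+\int_{t_1}^{t_2}E\,dt\pmod{2\pi}. \tag{6}
$$

To remove the factor $R^{-2}$, put $\Omega=\omega(1-\epsilon^2)^{3/2}$ and define an angle $\sigma$ by $\dot\sigma=\Omega R^{-2}$. The mean of $R^{-2}$ is $(1-\epsilon^2)^{-3/2}$, so $\sigma-\omega t$ is periodic, and we give it zero mean. Let

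$$
x=\tfrac{i\epsilon}{2}e^{-i\omega t},\qquad z=\tfrac{i\epsilon}{2}e^{-i\sigma}.
$$

Then $R=1+x+\bar x$ and $\epsilon^2=4x\bar x=4z\bar z$. Termwise integration shows that $\sigma-\omega t$ is a convergent power series in $x,\bar x$ without constant term. Hence $(x,\bar x)\mapsto(z,\bar z)$ is analytic and tangent to the identity, and Eq. (4) becomes

$$
i\Omega\partial_\sigma u=(H_0+V)u,\qquad V=\tfrac12R^3\ddot R\,y^2=\Omega^2\left[-\tfrac12(z+\bar z)+\dots\right]y^2. \tag{7}
$$

The bracket is a convergent power series in $z,\bar z$, independent of $\Omega$.

## III. Results

The particle starts in $\phi_k$. Fix $n>k$ and $N\geq1$, put $\omega_0=(E_n-E_k)/N$, and let $Q$ project onto the span of $\phi_k,\phi_n$. We call the resonance *isolated* if no third level equals $E_k+p\omega_0$ for an integer $p$ with $-N\le p\le 2N$. Exact resonances with more distant levels are allowed.

For $E=\kappa^2/2$ outside the spectrum of $H_0$, with $E\le0$ understood by analytic continuation, define

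$$
F_E(r)=\sqrt r\,\frac{J_\nu(\kappa r)}{J_\nu(\kappa)},\qquad \Lambda(E)=F_E'(1)=\frac12+\frac{\kappa J_\nu'(\kappa)}{J_\nu(\kappa)}.
$$

Put $f_0=\phi_k/\phi_k'(1)$ and $f_a=F_{E_k+a\omega_0}$ for $0<a<N$. The coupling is given by the finite recursion

$$
c_0=1,\qquad c_a=-\sum_{b=0}^{a-1}\frac{f_b^{(a-b)}(1)}{(a-b)!}\,c_b,\qquad\boxed{\;\Gamma=j_kj_n|c_N|\left(\frac\epsilon2\right)^N.} \tag{8}
$$

Reducing the higher derivatives with Bessel's equation, we get

$$
c_N=\begin{cases}-1,&N=1,\\ \Lambda(E_k+\omega_0),&N=2,\\ -\Lambda(E_k+\omega_0)\Lambda(E_k+2\omega_0)-\frac13\left(E_k+E_n+\frac14-\nu^2\right),&N=3.\end{cases} \tag{9}
$$

Below, $B\ge1$ is arbitrary and $\epsilon$ is sufficiently small. Constants depend only on $\nu,k,n,N,B$, and $K$ denotes a sufficiently large one.

**Theorem 1.** *Suppose that the resonance is isolated and $c_N\ne0$. Its centre $\omega_*=\omega_0+O(\epsilon^2)$ is a convergent series in $\epsilon^2$, and for $N\ge2$*

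$$
N\omega_*=E_n-E_k+\epsilon^2(\zeta_n-\zeta_k)+O(\epsilon^4),\qquad \zeta_m=\tfrac12E_m\left[\Lambda(E_m+\omega_0)+\Lambda(E_m-\omega_0)\right]. \tag{10}
$$

*Let $\delta=N(\omega-\omega_*)$ satisfy $|\delta|\le B\epsilon^N$, and put $\eta=\epsilon$. There are real numbers*

$$
\chi=\sqrt{\Gamma^2+\delta^2/4}\,[1+O(\eta)],\qquad \xi=\frac{\delta}{2\chi}+O(\eta),\qquad\lambda=E_k-\frac\delta2+O(\epsilon^2)
$$

*such that, with $P(t)=(1-\xi^2)\sin^2\chi t$, the following hold for $0\le t\le B\epsilon^{-N}$.*

*(i) The state and its energy satisfy*

$$
\|(1-Q)\phi(t)\|_1=O(\eta),\qquad|\langle\phi_n|\phi(t)\rangle|^2=P(t)+O(\eta),
$$

$$
E(t)=E_k+(E_n-E_k)P(t)+O(\eta).
$$

*(ii) The geometric phase per cycle is $\beta(t,t+\tau)=2\pi NP(t)+O(\eta)$.*

*(iii) When $t$ is a multiple of $\tau$,*

$$
\langle\phi(0)|\phi(t)\rangle=e^{-i\lambda t}\left[\cos\chi t-i\xi\sin\chi t+O(\eta^2)\right]. \tag{11}
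$$

*Moreover, $\xi=0$ at some frequency with $\delta=O(\epsilon^{N+1})$.*

**Theorem 2.** *Under the same hypotheses, let $K\epsilon\le\gamma\le1$. Outside a set of frequencies of measure $O(\gamma\epsilon^N)$ in the window $|\delta|\le B\epsilon^N$, statements (i)–(iii) hold for all $t\ge0$, with $\eta=\epsilon/\gamma$ and with $\chi,\xi,\lambda$ obeying the same estimates.*

By Eq. (11), $\beta(0,t)$ is the sum of a drift $\int_0^t(E-\lambda)dt'$, of rate $N\omega_0P+O(\eta)$, and the argument of the bracket. For every $N$, this argument changes by approximately $\pi$ at the zeros of $\cos\chi t$ when $\xi$ is small. The next statement bounds the drift during that change.

**Corollary.** *In the setting of either theorem, let $\cos\chi t_*=0$ and $K(|\xi|+\eta^2)\le D\le1$. Let $t_\pm$ be multiples of $\tau$ in the allowed time range, with $D/2\le\pm\chi(t_\pm-t_*)\le D$. Then, modulo $2\pi$,*

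$$
\beta(0,t_+)-\beta(0,t_-)=\pi+O\!\left(\frac{|\xi|+\eta^2}{D}+\frac{D(D^2+\eta^2)}{\epsilon^N}\right). \tag{12}
$$

At the frequency where $\xi=0$, we may take $D=K\epsilon$ for $N=1,2$ and $D=\epsilon^{3/2}$ for $N=3$. The errors are then $O(\epsilon)$ and $O(\epsilon^{1/2})$, respectively. The full geometric phase therefore jumps by $\pi$ within a vanishing fraction of the Rabi period, at all three orders considered in Ref. [1].

For $N=1$, take $\gamma=\epsilon^{1/2}$ in Theorem 2. The interval $|\delta|\le K\gamma\epsilon$ is longer than the exceptional set, so it contains admissible frequencies, and these have $\xi=O(\epsilon^{1/2})$. With $D=\epsilon^{3/8}$, every one of the infinitely many jumps equals $\pi+O(\epsilon^{1/8})$.

Both hypotheses involve only finitely many levels. The condition $c_N\neq0$ always holds for $N=1$. It also holds for $N=2$ in the sphere with $\ell=0$. There $c_2=\kappa\cot\kappa$ with $(2\kappa/\pi)^2=2(k^2+n^2)$, and this even number cannot be an odd square.

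Table I compares Eq. (8) with Ref. [1]. The last column is a direct evaluation of Eq. (9), and the other two data columns are quoted.

| Cavity | $N$ | $n$ | Numerical [1] | Two-level RWA [1] | Eq. (8) |
|---|---|---|---|---|---|
| cylinder, $\epsilon=0.01$ | 2 | 2 | 4.15 | 4.63 | 4.10 |
| | 2 | 3 | 50.0 | 13.0 | 50.0 |
| | 2 | 4 | 891 | 25.0 | 976 |
| | 2 | 5 | 136 | 40.7 | 148 |
| | 3 | 4 | 205 | 23.6 | 202 |
| | 3 | 5 | 15700 | 38.5 | 15500 |
| | 3 | 6 | 78300 | 56.8 | 12900 |
| sphere, $\epsilon=0.02$ | 2 | 2 | 4.66 | 5.55 | 4.79 |
| | 2 | 3 | 76.5 | 14.8 | 75.7 |
| | 2 | 4 | 532 | 27.8 | 623 |
| | 3 | 4 | 341 | 26.2 | 336 |

*Table I. Widths for $k=1$ and zero angular momentum, in the normalization of Ref. [1]: $\tilde\Gamma=(E_n-E_k)\Gamma/(\epsilon^Nj_kj_n)$.*

Seven entries agree to within 3%, and three more to within 18%. The two-level error is thus present at leading order and does not disappear as $\epsilon\to0$. We do not account for the entry $(N,n)=(3,6)$. There level 5 lies only $1.65$ from $E_1+2\omega_0$, while its first-order coupling to level 6 is $1.35$, so $\epsilon=0.01$ is outside the asymptotic regime.

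For the cylinder resonances $(2,3)$ and $(3,4)$, Eq. (10) gives $\omega_*\approx17.2782$ and $22.2124$. Reference [1] found them numerically at $17.278$ and $22.21227$. The unshifted values are $17.2760$ and $22.2095$.

## IV. A convergent normal form

For a matrix in the basis $\phi_m$, let $|A|$ be the larger of the suprema of the row sums and column sums of

$$
\max(j_m/j_l,\;j_l/j_m)\,|A_{ml}|.
$$

This norm is submultiplicative. By the Schur test, it bounds the operator norm for both $\|\cdot\|$ and $\|\cdot\|_1$. By Eq. (3), the weighted off-diagonal entries of $y^2$ are at most $8(j_m-j_l)^{-2}$, so $|y^2|<\infty$.

We work in the Banach algebra of series

$$
A=\sum_{a,b\geq0}A^{ab}z^a\bar z^b,\qquad |A|_\rho=\sum\rho^{a+b}|A^{ab}|,
$$

in which $|V|_\rho=O(\rho)$. Write $p=a-b$ and $K_0=H_0-i\Omega\partial_\sigma$. Fix $0<\theta<\omega_0/2$, and call a triple $(m,l,p)$ *resonant* if $|E_m-E_l-p\omega_0|\le\theta|p|$.

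**Lemma 1.** *For small $\rho$ there are series $S,Z$ without constant term, bounded and analytic in $|\Omega-\omega_0|<\theta/2$, such that $W=e^S$ satisfies*

$$
(K_0+V)W=W(K_0+Z) \tag{13}
$$

*and $Z$ has only resonant entries. The linear terms of $Z$ are the resonant linear terms of $V$. For real $\Omega$, $W$ is unitary and $Z$ is Hermitian.*

*Proof.* The map $S\mapsto X=[K_0,S]$ multiplies $S^{ab}_{ml}$ by $d=E_m-E_l-p\Omega$. On nonresonant entries,

$$
|d|\ge\tfrac12|E_m-E_l-p\omega_0|\ge c\,(1+|p|+|E_m-E_l|).
$$

Thus every nonresonant $X$ determines $S$, and $S$, $\partial_\sigma S$ and $[H_0,S]$ are all bounded by $C|X|_\rho$. In particular $W$ is differentiable and preserves the domain of $H_0$.

Equation (13) says that $Z=X+V+\mathcal N(X)$, where

$$
\mathcal N(X)=e^{-S}Ve^S-V+\int_0^1\left(e^{-sS}Xe^{sS}-X\right)ds.
$$

Let $\Pi$ retain the nonresonant entries. It has norm one, and we need to solve $X=-\Pi[V+\mathcal N(X)]$. On the ball $|X|_\rho\le C\rho$, the map $\mathcal N$ is $O(\rho^2)$ and has Lipschitz constant $O(\rho)$. The contraction principle gives a solution, analytic in $\Omega$ and without constant term, and $\mathcal N$ has no linear terms.

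The resonant set is invariant under $(m,l,p)\mapsto(l,m,-p)$, and $d$ changes sign under this map. For real $\Omega$, the iteration therefore keeps $X$ Hermitian and $S$ anti-Hermitian. ∎

A resonant triple satisfies

$$
|p|\ge|E_m-E_l|/(2\omega_0), \tag{14}
$$

and has $p=0$ if $m=l$. Hence the $Z_{mm}$ are constant in time, analytic in $\epsilon^2$, and $O(\epsilon^2)$.

The spacings grow, so only finitely many off-diagonal triples with $|p|\le N$ obey Eq. (14). We can therefore choose $\theta$ so small that every resonant triple with $|p|\le N$, or with $\{m,l\}=\{k,n\}$, satisfies $E_m-E_l=p\omega_0$ exactly.

Split $Z=Z'+Z''$ according to whether $|p|\le N$ or $|p|>N$. Then $Z'$ is diagonal outside a fixed finite set of levels, and

$$
[Z',Q]=0,\qquad QZ''Q=0,\qquad |Z''(\sigma)|=O(\epsilon^{N+1}). \tag{15}
$$

The first relation is the isolation hypothesis.

## V. Widths and positions

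We evaluate the entries of $Z$ by returning to the laboratory frame. There the sidebands are free waves, and the sums over intermediate states become Bessel functions.

For a power series $U(z,\bar z;y)$ vanishing at $y=1$ and a constant $\mathcal E$, put

$$
\Psi=R^{-1/2}e^{i\dot Rr^2/2R}\,e^{-i\mathcal E\sigma/\Omega}\,U(z,\bar z;r/R).
$$

By Sec. II, $(h-i\partial_t)\Psi$ is $R^{-2}$ times the same transform of $(K_0+V-\mathcal E)U$, and $\Psi$ vanishes at $r=R$. These are identities of power series, so we may treat $x$ and $\bar x$ as independent and truncate.

We use them with $U=W\phi_m$. By Eq. (13), each coefficient needed below solves a radial equation whose source is built from $\phi_k$, $\phi_n$ and lower coefficients. By induction and the Frobenius method, it equals $y^{\nu+1/2}$ times an even entire function. This justifies the Taylor expansions at the wall and the use of Eq. (2).

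**The coupling.** Set $\bar x=0$, $\Omega=\omega=\omega_0$, $U=W\phi_k$ and $\mathcal E=E_k$. By isolation, $Z\phi_k=gz^N\phi_n+O(z^{N+1})$ with $g=Z^{N0}_{nk}$. Writing $\Psi=e^{-iE_kt}\sum_ax^a\psi_a(r)$, with $\psi_0=\phi_k$, we obtain

$$
(h-E_k-a\omega_0)\psi_a=\delta_{aN}\,g\phi_n\quad(a\le N),\qquad \sum_ax^a\psi_a(1+x)=0.
$$

For $0<a<N$, the first equation forces $\psi_a=\psi_a(1)f_a$. The coefficient of $x^a$ in the second equation is then the recursion (8), with $c_a=\psi_a(1)/\phi_k'(1)$ for $1\le a\le N$. Applying Eq. (2) to $\psi_N$ gives

$$
g=\tfrac12\phi_n'(1)\psi_N(1)=j_kj_nc_N. \tag{16}
$$

**The shift.** For $m=k,n$ define $\lambda_m=(\omega/\Omega)(E_m+Z_{mm})$, and put $\Delta=\lambda_n-\lambda_k-N\omega$. This function is analytic in $(\omega,\epsilon^2)$ and equals $E_n-E_k-N\omega+O(\epsilon^2)$. Its zero defines $\omega_*$, and

$$
\Delta=-\delta\,[1+O(\epsilon^2)].
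$$

Now let $N\ge2$ and $\omega=\omega_0$, and work modulo $x^2$ and $\bar x^2$. By isolation, $E_m\pm\omega_0$ are not eigenvalues, so $Z\phi_m=Z_{mm}\phi_m$ in this truncation. Take $\mathcal E=E_m+Z_{mm}$ and write $\lambda_m=E_m+4x\bar x\zeta_m$. Then

$$
\Psi=e^{-i\lambda_mt}\left(\phi_m+x\psi_++\bar x\psi_-+x\bar x\psi_{11}\right)
$$

solves Eq. (1). The linear terms give $\psi_\pm=-\phi_m'(1)F_{E_m\pm\omega_0}$. The $x\bar x$ terms give

$$
(h-E_m)\psi_{11}=4\zeta_m\phi_m,\qquad\psi_{11}(1)=-\psi_+'(1)-\psi_-'(1).
$$

Equation (2) yields the value of $\zeta_m$ in Eq. (10), and solving $\Delta=0$ gives the formula for $\omega_*$.

## VI. The wavefunction and the geometric phase

Write $\phi(t)=T(t)w(\sigma)$, where $T=e^{iR\dot Ry^2/2}W$ is unitary and $\tau$-periodic, with $|T-1|=O(\epsilon)$. By Lemma 1,

$$
i\Omega\partial_\sigma w=(H_0+Z)w.
$$

Let $\mathcal U$ be the one-period propagator of this equation starting at $\sigma(0)$, and let $v=T(0)^{-1}\phi_k$. Then

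$$
\|v-\phi_k\|_1=O(\epsilon),\qquad\langle\phi(0)|\phi(q\tau)\rangle=\langle v|\mathcal U^qv\rangle.
$$

**The resonant pair.** The entry $Z_{nk}$ contains only the harmonic $e^{-iN\sigma}$, and we absorb this factor into the amplitude of level $n$. Up to conjugation by a diagonal phase, the one-period propagator of $Q(H_0+Z)Q$ is then $e^{-i\tau h_2}$, with

$$
h_2=\begin{pmatrix}\lambda_k&\bar G\\G&\lambda_k+\Delta\end{pmatrix},\qquad|G|=\Gamma[1+O(\epsilon)].
$$

The value of $|G|$ follows from Eq. (16) and $\Omega-\omega_0=O(\epsilon)$.

Call the eigenvalues of $h_2$ $\lambda\pm\chi$, and let $e_\pm$ be the corresponding unit eigenvectors of the propagator. Put $w_\pm=|\langle e_\pm|v\rangle|^2$ and $\xi=w_+-w_-$. Then $w_++w_-=1-O(\epsilon^2)$, and $\chi,\xi,\lambda$ obey the estimates in Theorem 1. Also, $\xi$ is continuous in $\omega$ and has opposite signs at $\delta=\pm K\epsilon^{N+1}$, so it vanishes in between.

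**The other levels.** The propagator of $H_0+Z'$ is unitary on a fixed finite block and diagonal elsewhere. It is therefore bounded in the energy norm uniformly in time, and it commutes with $Q$.

Expand the full propagator in a Dyson series in $Z''$. By Eq. (15), for $t=O(\epsilon^{-N})$ the first-order term is $O(\epsilon)$ and the remaining terms sum to $O(\epsilon^2)$, in both norms. This proves $\|(1-Q)\phi(t)\|_1=O(\epsilon)$.

The first-order term has no $Q$–$Q$ block, and $(1-Q)v=O(\epsilon)$. Its expectation value in $v$ is therefore $O(\epsilon^2)$. For $t=q\tau$ we obtain

$$
\langle v|\mathcal U^qv\rangle=w_+e^{-i(\lambda+\chi)t}+w_-e^{-i(\lambda-\chi)t}+O(\epsilon^2), \tag{17}
$$

which is Eq. (11).

**Energy and phase per cycle.** This step uses only Eq. (11) and the bound $\|(1-Q)\phi\|_1=O(\eta)$ at multiples of $\tau$, so it will also serve for Theorem 2.

By Eq. (7) and Duhamel's formula, the evolution from $t$ to $t'\in[t,t+\tau]$ is bounded in the energy norm. It sends $\phi_m$ to $e^{-iE_m(t'-t)}\phi_m+O(\epsilon)$ for $m=k,n$. Over the same interval $P$ changes by $O(\epsilon^N)$.

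Equation (11) gives the population $1-P+O(\eta^2)$ for level $k$ at multiples of $\tau$. Statement (i) follows at all times, using Eq. (5) for the energy. Since $(E_n-E_k)\tau=2\pi N+O(\epsilon)$, we also have

$$
\langle\phi(t)|\phi(t+\tau)\rangle=e^{-iE_k\tau}+O(\eta),\qquad\int_t^{t+\tau}E\,dt'=E_k\tau+2\pi NP(t)+O(\eta).
$$

Equation (6) gives (ii), and Theorem 1 is proved. ∎

**The jump.** At $t_\pm$, the values of $\cos\chi t$ have opposite signs and modulus at least $D/4$. The argument of the bracket in Eq. (11) therefore changes by $\pi+O((|\xi|+\eta^2)/D)$.

Between these times, $u$ is within $O(D+\eta)$ of a multiple of $\phi_n$ in the energy norm. Because $(H_0-E_n)\phi_n=0$, the resulting error in the energy is quadratic:

$$
\langle u|H_0|u\rangle=E_n+O(D^2+\eta^2).
$$

The mean of $R^{-2}$ is $1+O(\epsilon^2)$, and $E_n-\lambda=N\omega-\delta/2+O(\epsilon^2)$. Equation (5) thus gives

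$$
\int_{t_-}^{t_+}(E-\lambda)\,dt=\left[N\omega-\delta/2+O(D^2+\eta^2)\right](t_+-t_-).
$$

The first term is a multiple of $2\pi$. Since $t_+-t_-\le2D/\chi$ and $\delta/\chi=O(|\xi|+\eta)$, the other terms are bounded by the error in Eq. (12). ∎

## VII. Persistence for all times

We use $\mu=1/\Omega$ as the parameter. Lengths in $\mu$ and in $\omega$ are comparable. For a finite set $I$ of levels, let $\mathcal U_I$ be the one-period propagator of $H_0+Z$ restricted to $I$. Write $\mathcal U_L$ when $I=\{1,\dots,L\}$.

**Lemma 2.** *Let $I,I'\subset\{1,\dots,L+1\}$ with $\max I<\min I'$. The set of $\mu$ in the window for which the spectra of $\mathcal U_I$ and $\mathcal U_{I'}$ come within a distance $d$ has measure at most $CL^4d$.*

*Proof.* An analytic family of unitary matrices in one real parameter has analytic eigenvalues $e^{-i\vartheta(\mu)}$ and eigenvectors [12]. If $w(\sigma)$ is the solution starting from a unit eigenvector, differentiating the propagator gives

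$$
\vartheta'(\mu)=\int_{\sigma(0)}^{\sigma(0)+2\pi}\langle w|H_0+\partial_\mu(\mu Z)|w\rangle\,d\sigma.
$$

By Cauchy's estimate, $\partial_\mu(\mu Z)=O(\epsilon)$ uniformly in $L$. The difference between an eigenphase of $I'$ and one of $I$ therefore has derivative between $c>0$ and $CL^2$. It comes near at most $CL^2$ multiples of $2\pi$, each time on an interval of length $O(d)$. There are $O(L^2)$ pairs of eigenphases. ∎

An off-diagonal entry involving a level above $L$ has $|p|\ge cL$, by Eq. (14). Together, these entries have norm at most $C(\epsilon/2\rho)^{cL}$. Hence there is $\alpha>0$ such that deleting them changes the one-period propagator, or that of any restriction, by at most $d_L^2$, where

$$
d_L=\epsilon^{\alpha L}.
$$

Fix $L_0\ge n$ with $\alpha L_0\ge N+2$.

**The low levels.** Divide $\{1,\dots,L_0\}$ into four sets:

- the pair $\{k,n\}$;
- the set $I_-$ of levels $m<k$ with $E_m-E_k\in\omega_0\mathbb Z$;
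- the set $I_+$ of such levels with $m>n$;
- the remainder $I_0$.

The operator $Z'$ does not connect different sets. Thus $\mathcal U_{L_0}$ equals the direct sum of their four propagators, up to $O(\epsilon^{N+1})$.

The spectrum belonging to $I_0$ stays a fixed distance from that of the pair, since the two are disjoint at $\epsilon=0$, $\Omega=\omega_0$. By Lemma 2, after discarding measure $O(\gamma\epsilon^N)$, the spectra belonging to $I_\pm$ stay at least $\gamma\epsilon^N$ from that of the pair. The two eigenvalues of the pair are themselves $c\epsilon^N$ apart.

Since $\gamma\ge K\epsilon$, it follows that $\mathcal U_{L_0}$ has two simple eigenvalues $e^{-i(\lambda\pm\chi)\tau}+O(\epsilon^{N+1})$. They are separated from each other and from the rest of the spectrum by $c\gamma\epsilon^N\ge d_{L_0}$. Their eigenvectors are $e_\pm+O(\epsilon/\gamma)$. We regard the spectrum as three groups: these two eigenvalues, and the rest.

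**Adding the high levels.** For each $L\ge L_0$, discard the $\mu$ for which the scalar $\mathcal U_{\{L+1\}}$ lies within $d_L$ of the spectrum of $\mathcal U_L$. By Lemma 2, the total measure discarded is at most

$$
C\sum_{L\geq L_0} L^4d_L=O(\epsilon^{N+2}).
$$

Treat this scalar as a new group. We have

$$
\|\mathcal U_{L+1}-\mathcal U_L\oplus\mathcal U_{\{L+1\}}\|\le d_L^2,
$$

so eigenvalues move by at most $d_L^2$ at step $L$. Two groups that are $d_{L'}$ apart at step $L'$ subsequently approach each other by at most $2\sum_{L\ge L'}d_L^2<d_{L'}/2$. By induction, all groups are at least $d_L/2$ apart at step $L$.

Surround the eigenvalues of a group by discs of radius $d_L/8$. The boundary of their union has length $O(Ld_L)$, and on it the resolvent changes by $O(d_L^2/d_L^2)=O(1)$. The spectral projection of the group therefore changes by $O(Ld_L)$ at step $L$. Measured from $\|\cdot\|$ to $\|\cdot\|_1$ and summed over the groups, the change is $O(L^3d_L)$.

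These bounds are summable. Each projection converges from its initial value $\Pi_g^0$ to a projection $\Pi_g$ of the same rank, and

$$
\sum_g\|\Pi_g-\Pi_g^0\|_{\|\cdot\|\to\|\cdot\|_1}=O(\epsilon^{N+2}). \tag{18}
$$

For the group created by level $m>L_0$, the initial projection is $|\phi_m\rangle\langle\phi_m|$. The operators $\mathcal U_L\oplus\bigoplus_{m>L}\mathcal U_{\{m\}}$ converge to $\mathcal U$ in norm. Hence the $\Pi_g$ are mutually orthogonal, sum to one, and commute with $\mathcal U$.

**Conclusion.** For $m>L_0$ we have $\mathcal U\Pi_m=a_m\Pi_m$ with $|a_m|=1$. By Eq. (18), $\sum_m a_m^q\Pi_m$ differs from a diagonal operator with entries of modulus at most one by $O(\epsilon^{N+2})$, uniformly in $q$. The three low projections are bounded from $\|\cdot\|$ to $\|\cdot\|_1$. Consequently $\mathcal U^q$ is bounded in the energy norm uniformly in $q$.

The operator $\mathcal U$ also has two exact eigenvectors within $O(\epsilon/\gamma)$ of $e_\pm$ in the energy norm. Their eigenvalues are within $O(\epsilon^{N+1})$ of $e^{-i(\lambda\pm\chi)\tau}$. Redefine $\lambda,\chi,w_\pm,\xi$ using these exact eigenvalues and eigenvectors.

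The part of $v$ orthogonal to the two eigenvectors has energy norm $O(\eta)$, with $\eta=\epsilon/\gamma$, and keeps this bound forever. Thus $\|(1-Q)\phi(q\tau)\|_1=O(\eta)$, and Eq. (17) holds for all $q$ with error $O(\eta^2)$. Section VI then gives (i) and (ii), proving Theorem 2. ∎

## VIII. Resonances without a $\pi$-jump

Isolation cannot be dropped. Take the sphere with $\ell=0$, so that $E_m=\pi^2m^2/2$, and let $N=1$ and $\omega=\omega_0$.

The levels linked to the initial one at first order have squares in arithmetic progression. By the theorem of Fermat and Euler, there is no nonconstant arithmetic progression of four integer squares [13]. The chain therefore has either two levels, in which case Theorem 1 applies, or three levels $m_1<m_2<m_3$ with $m_1^2+m_3^2=2m_2^2$.

Consider the second case. Lemma 1 does not use isolation, and with Eq. (3) it gives two couplings of moduli $\epsilon\pi^2m_1m_2/2$ and $\epsilon\pi^2m_2m_3/2$. All other terms acting on the chain are $O(\epsilon^2)$. By the Dyson estimate of Sec. VI, they contribute $O(\epsilon)$ for $t\le B/\epsilon$.

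The resulting $3\times3$ matrix has eigenvalues $0$ and $\pm\Theta$, with $\Theta=\epsilon\pi^2m_2^2/\sqrt2$. For a particle starting in level $m_i$,

$$
\langle\phi(0)|\phi(t)\rangle=e^{-iE_{m_i}t}A_i(t)+O(\epsilon),
$$

$$
A_1=\frac{m_3^2+m_1^2\cos\Theta t}{m_1^2+m_3^2},\qquad A_2=\cos\Theta t,\qquad A_3=\frac{m_1^2+m_3^2\cos\Theta t}{m_1^2+m_3^2}.
$$

The amplitudes $A_2$ and $A_3$ change sign, but $A_1$ is bounded below by a positive constant. Starting from the lowest level, we therefore have

$$
\beta(0,t)=\int_0^t(E-E_{m_1})\,dt'+O(\epsilon),
$$

and there is no jump.

For example, drive the ground state at $\omega=E_5-E_1$. The chain is $(1,5,7)$, so $A_1\ge24/25$, and the population of level 5 stays below $1/50+O(\epsilon)$. Two-level theory predicts complete inversion and a $\pi$-jump at this frequency. Every solution of the Pell equation $m_3^2-2m_2^2=-1$ with $m_2>1$ gives such a ground-state resonance, so there are infinitely many.

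## IX. Summary

We have derived the resonant dynamics and the geometric phase of a particle in a vibrating cavity from the full Schrödinger equation. The width of an isolated resonance of any order follows from a finite Bessel recursion, and its shift from the same boundary data. The Rabi formulae and the phase per cycle hold for all time at most detunings. The $\pi$-jump is a property of the untruncated system for $N\le3$, but it can be absent when a third level is resonant.

The results are asymptotic in $\epsilon$, with constants that we have not made explicit, and they assume $c_N\neq0$. For $N\ge4$ we obtain the $\pi$-jump after subtracting the drift, but Eq. (12) does not show that it dominates the drift.

## References

[1] K. W. Yuen, H. T. Fung, K. M. Cheng, M.-C. Chu and K. Colanero, arXiv:quant-ph/0210182.

[2] K. Colanero and M.-C. Chu, Phys. Rev. A **60**, 1845 (1999).

[3] P. Šeba, Phys. Rev. A **41**, 2306 (1990).

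[4] F. Lenz, B. Liebchen, F. K. Diakonos and P. Schmelcher, arXiv:1106.5376; J. Liss, B. Liebchen and P. Schmelcher, arXiv:1210.3293.

[5] J. Samuel and R. Bhandari, Phys. Rev. Lett. **60**, 2339 (1988).

[6] H. M. Wong, K. M. Cheng and M.-C. Chu, arXiv:quant-ph/0410053.

[7] J. H. Shirley, Phys. Rev. **138**, B979 (1965); L. Huang *et al.*, arXiv:2509.16074; V. G. Sadhasivam and S. C. Althorpe, arXiv:2612.05722.

[8] T. Chambrion, arXiv:1103.1130.

[9] P. Duclos, O. Lev, P. Šťovíček and M. Vittot, arXiv:math-ph/0103041.

[10] P. Duclos, P. Šťovíček and M. Vittot, arXiv:physics/9712006.

[11] J. S. Howland, Ann. Inst. H. Poincaré Phys. Théor. **50**, 309 (1989).

[12] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. II.

[13] L. E. Dickson, *History of the Theory of Numbers*, Vol. II (Carnegie Institution, 1920), Chap. XIV.
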